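# Meta-Learning in General-Sum Games: Similar Payoffs Help, Similar Equilibria Do Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Players who face many similar zero-sum games can solve each of them faster than they could in isolation. For general-sum games, it has been unclear which property of the games makes this possible. We settle the question for the two natural candidates.

Similarity of *payoffs* is enough, in every finite game. Suppose that over $T$ games a player's payoffs are at average distance $V$ from some model in a class $\mathcal F$. We give dynamics under which its regret per game is $\widetilde O(V+\log|\mathcal F|/T)$, and both terms are necessary. The bound holds for external and for swap regret, and no game or equilibrium is ever revealed. In particular, a model with error $\delta$ lets players reach an $\epsilon$-(coarse) correlated equilibrium in $\widetilde O(1+\delta/\epsilon)$ iterations and polynomial time.

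Similarity of *equilibria* is not enough. Even if every correlated equilibrium of a two-player game lies within $\delta$ of a known profile, reaching accuracy $\delta/300$ is as hard as solving an arbitrary zero-sum game to comparable accuracy. This gives a negative answer to a question of Harris et al. (2023), even for centralized algorithms.

## 1 Introduction

The games that have to be solved in practice tend to come in families. An auction is rerun with slightly different values, or a network carries slightly different traffic. Harris et al. (2023) modeled this as *meta-learning in games*. For two-player zero-sum games, they showed that the cost of solving each game falls with the variance of the equilibria.

Their guarantees for correlated equilibria of general games are of a different kind. They depend on the players' best strategies in hindsight. These strategies are produced by the dynamics, so one cannot tell from the games whether the bounds are small. Harris et al. (Appendix D) asked whether the similarity of the correlated equilibria could be used instead, and suspected that uncoupled dynamics could not exploit it.

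The single-game theory has since advanced to regret that is independent of the horizon. That constant regret is still paid afresh in every game. This leaves the question: *Which kind of similarity lets players of general-sum games profit from experience?* We show that similar payoffs do, at the optimal rate, and that similar equilibria do not.

### 1.1 Overview of Our Results

Our main result is a learning rule whose regret is proportional to the error of the player's model of its own payoffs (Theorem 3.1). Learning that model across games gives a near-optimal meta-learning guarantee (Theorem 3.2 and Proposition 3.3). The similarity measure depends only on the games, and the players need not know its value. Each player benefits even if everyone else's payoffs change arbitrarily. Action sets may change between games, which was another direction left open by Harris et al.

Our second result is a pair of reductions showing that a promise about the location of the equilibria does not make a game easier (Theorem 3.5).

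**Table 1.** Summary of the results. The last two rows suppress factors that depend on the numbers of players and actions.

| Similarity | Games | Guarantee | Location |
|---|---|---|---|
| An equilibrium within $\delta$ of a known profile | Zero-sum | $O(1+\delta\log d/\epsilon)$ iterations (standard) | Section 3.2 |
| All correlated equilibria within $\delta$ | Two-player | $\widetilde\Omega(\epsilon^{-2/3})$ iterations for $\epsilon\le\delta/300$ | Corollary 3.6 |
| Some correlated equilibrium within $\delta$ | Multiplayer | As hard as with no promise, for $\epsilon\le\delta/300$ | Theorem 3.5 |
| Payoffs within $\delta$ of a known model | All | $\widetilde O(1+\delta/\epsilon)$ iterations | Theorem 3.1 |
| Payoffs within $V$ of some model in $\mathcal F$ | All | Regret $\widetilde\Theta(V+\log\lvert\mathcal F\rvert/T)$ | Theorem 3.2 |

### 1.2 Related Work

Fast rates for self-play in general-sum games begin with Syrgkanis et al. (2015) and Daskalakis et al. (2021). Horizon-independent regret is now known (Abbadi et al., 2026), and Soleymani and Piliouras (2026) obtain $O(\sqrt n\log d)$. Tsuchiya et al. (2026) adapt to the scale of the payoffs. Capitaine et al. (2025) use predictions of a changing game to recover the rates of a fixed one. None of these bounds tends to zero as the players' knowledge of the game improves.

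Anagnostides et al. (2023) obtain bounds in terms of the variation of correlated equilibria. They add a mediator who receives feedback on every joint action profile. Theorem 3.5 shows that a mediator who sees only the players' utility vectors does not suffice.

Complexity $\delta/\epsilon$ from a $\delta$-accurate surrogate is known for monotone problems (Kovalev et al., 2022; Beznosikov et al., 2023). Those methods repeatedly solve a regularized copy of the surrogate. In a general game that subproblem is a Nash equilibrium problem, and its solutions can jump.

We build on several earlier ideas.

- Bounding the movement of strategies through a nonnegative regret and a logarithmic barrier is due to Anagnostides et al. (2022) and Farina et al. (2022). Soleymani et al. (2025) made this approach polylogarithmic in $d$.
- Measuring movement in Hellinger distance comes from Soleymani and Piliouras (2026).
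- Implicit joint updates appear in Piliouras et al. (2022). Replacing a fixed point by a distribution underlies the expected variational inequalities of Zhang et al. (2025).
- For swap regret we follow Blum and Mansour (2007) and Chen and Peng (2020).
- Our lower bound hides a signal in Gaussian noise, in the spirit of Simchowitz et al. (2018).

## 2 Our Setup: Meta-Learning in General-Sum Games

**Notation.** Let $\operatorname{osc}(v)=\max_a v[a]-\min_a v[a]$. For distributions $x,y$, let $H(x,y)=\|\sqrt x-\sqrt y\|_2\le\sqrt2$. We use the standard inequalities
$$\|x-y\|_1\le 2H(x,y),\qquad H^2\Big(\bigotimes_j x_j,\bigotimes_j y_j\Big)\le\sum_j H^2(x_j,y_j).\tag{1}$$
Logarithms are natural, $C$ denotes a universal constant, and tildes hide logarithmic factors.

**The games.** There are $n$ players and $T$ games, each played for $m$ iterations. In every game, each player has between $2$ and $d$ actions, and payoffs lie in $[-1,1]$. For a profile $x$ of mixed strategies, $u_k(x_{-k})$ is the vector of expected payoffs of player $k$'s actions. At each iteration one profile $x$ is played, and each player $k$ observes $u_k(x_{-k})$. We call this a *query*. It is the only access to the game.

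**Regret.** The profile at iteration $i$ may be drawn publicly from a *lottery* $\mu^{(i)}$, a finitely supported distribution over mixed profiles. The regret of player $k$ is
$$\mathrm{Reg}_k=\max\Big\{0,\ \max_\phi\sum_{i=1}^m\mathbb E_{x\sim\mu^{(i)}}\langle\phi(x_k)-x_k,u_k(x_{-k})\rangle\Big\}.$$
Here $\phi$ ranges over the constant maps on actions (*external regret*) or over all maps on actions (*swap regret*), extended linearly. When the lotteries are point masses, this is the usual regret.

A distribution over action profiles is an $\epsilon$-*coarse correlated equilibrium* (CCE) if no player gains more than $\epsilon$ from a constant map. It is an $\epsilon$-*correlated equilibrium* (CE) if the same holds for all maps. The average of the lotteries is therefore a CCE, or a CE, with error $\max_k\mathrm{Reg}_k/m$. We treat both cases together by setting
$$\kappa=9\max\{2,\log d\}\ \text{ for external regret},\qquad \kappa=4d^3\ \text{ for swap regret}.$$

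**Models.** A *model* for player $k$ is any payoff function $f$ with values in $[-1,1]$. Its error is the maximum pairwise difference of Candogan et al. (2013):
$$\operatorname{dist}(u_k,f)=\max_{a_{-k}}\operatorname{osc}\big(u_k(a_{-k})-f(a_{-k})\big)\le4.$$
In the meta-learning problem, player $k$ has a class $\mathcal F_k$. Each $f\in\mathcal F_k$ supplies a model $f^{(t)}$ before game $t$, possibly using that game's action sets and side information. Our similarity measure is
$$V_k=\min_{f\in\mathcal F_k}\frac1T\sum_{t=1}^T\operatorname{dist}\big(u_k^{(t)},f^{(t)}\big).$$
For example, let the action sets be fixed and let $\mathcal F_k$ contain all time-invariant models. Then $V_k$ is the mean distance of the player's payoffs from their best center.

## 3 Meta-Learning How to Play General-Sum Games

We begin with similar payoffs (Section 3.1) and then turn to similar equilibria (Section 3.2). The proofs are in Appendices A and B, respectively.

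### 3.1 Games with Similar Payoffs

Before each iteration, our players hold a *rehearsal*. They exchange tentative mixed strategies, and each responds using only its own model and its own past observations. The rehearsal makes no queries. Proposition 3.4 removes it when played strategies are observable.

**Theorem 3.1** (Informal; Detailed Version in Theorem A.4). *Fix $\xi\in(0,1]$. In any game, if all players follow Algorithm 1, then a player whose model has unknown error $\delta_k$ has*
$$\mathbb E[\mathrm{Reg}_k]=\widetilde O\big(\sqrt n\,\kappa\,(\delta_k+\xi)\big).$$

Suppose all errors are at most $\delta$. Taking $\xi=\epsilon$ and summing over players, $\widetilde O(n^{3/2}\kappa(1+\delta/\epsilon))$ iterations give an equilibrium with expected error $\epsilon$.

The algorithm has two versions.

- The *deterministic* version computes a fixed point at each iteration and uses no lotteries.
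- The *efficient* version uses lotteries, and its rehearsals have length polynomial in $n,d,m,1/\xi$.

Lotteries are needed for efficiency unless $\mathrm{PPAD}\subseteq\mathrm{FP}$. Indeed, with exact models and $m=1$, a point mass with inverse-polynomial regret is an approximate Nash equilibrium, which is hard to find (Chen et al., 2009; compare Harris et al., Appendix D).

The main difficulty is that regret of order $\delta$ calls for a learning rate of order $1/\delta$. At that rate, a single step can move the strategies arbitrarily far. We therefore respond to the model implicitly, so that every movement lowers a potential. The potential can fall only logarithmically, so the total squared movement is polylogarithmic, whatever the models are. Finally, we use the model only to forecast *changes* in the utility vector. Each forecast error is then at most $\delta$ times a movement.

These forecast errors are observable and convex in the model. This lets the players learn their models from play alone.

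**Theorem 3.2** (Informal; Detailed Version in Theorem A.5). *Suppose the players run Algorithm 1 and choose their models by exponential weights. Then, for every sequence of games and every player $k$,*
$$\frac1T\sum_{t=1}^T\mathbb E\big[\mathrm{Reg}_k^{(t)}\big]=\widetilde O\left(\sqrt n\,\kappa\Big(V_k+\frac{1+\log|\mathcal F_k|}{T}\Big)\right).$$
*For a compact convex class of dimension $D$, the term $\log|\mathcal F_k|$ is replaced by $D\log T$.*

Polymatrix models have $D\le nd^2$, and unrestricted models have $D\le d^n$. In smooth games, the regret bounds translate directly into bounds on the shortfall from the robust price-of-anarchy guarantee (Roughgarden, 2015). Both terms in Theorem 3.2 are necessary.

**Proposition 3.3** (Lower bound). *Let $v\in[0,1]$ and $1\le K\le T$. There is a class $\mathcal F_1$ of size $2^K$ and a distribution over sequences of games with $V_1\le v$, under which any algorithm gives player 1 expected average regret at least $\frac12\max\{v,K/T\}$.*

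**Proposition 3.4** (Removing the rehearsal). *Suppose the classes $\mathcal F_k$ are public, $m$ is even, and players observe one another's mixed strategies after each iteration. Then the bound of Theorem 3.2 can be achieved with no other communication. The efficient version also uses a shared random string.*

### 3.2 Games with Similar Equilibria

Fix a known pure profile, the *default*. Call a distribution $\delta$-*close* if it gives the default probability at least $1-\delta$. A promise of $\delta$-close equilibria is the most favorable case for meta-learning, since the common center is already known.

In zero-sum games this promise is valuable. Restrict one player to strategies that put mass at least $1-\delta$ on its default action. This preserves the value and scales the bilinear term by $\delta$. Mirror prox (Nemirovski, 2004) then finds an $\epsilon$-optimal strategy for that player in $O(1+\delta\log d/\epsilon)$ queries. The same can be done for the other player. General-sum games behave differently.

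**Theorem 3.5** (Informal; Detailed Version in Theorem B.2). *Let $\epsilon\le\delta/300$, and consider arbitrary centralized, randomized algorithms that make $m$ queries.*

*(a) Finding an $\epsilon$-CCE of a game that has a $\delta$-close CE is as hard as finding a $2\epsilon$-CCE of an arbitrary game with $O(\log(m/\epsilon))$ fewer players. The same holds for finding a CE.*

*(b) Finding an $\epsilon$-CCE of a two-player game in which every CE is $\delta$-close is as hard as solving an arbitrary zero-sum game to accuracy $120\epsilon$. The reduction multiplies the number of actions by $\mathrm{poly}(d,m,1/\epsilon)$.*

The constructions support the default by a rarely used threat, which takes many queries to locate. An algorithm that misses the threat has to move far from the default. There it meets an arbitrary game.

For an explicit rate, we use a result from the preprint of Wu and Fang (2026, Corollary 3.3). For all sufficiently small $\epsilon$ there is $d=O(\epsilon^{-2/3})$ with the following property: a randomized algorithm that reaches duality gap $\epsilon$ with probability $2/3$ on every matrix in $[-1,1]^{d\times d}$ needs $\widetilde\Omega(\epsilon^{-2/3})$ queries. Only the next corollary depends on this result.

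**Corollary 3.6.** *Let $\epsilon\le\delta/300$ be sufficiently small. There is $m_0=\widetilde\Omega(\epsilon^{-2/3})$ such that the following holds for every $T$ and every meta-learner that uses at most $m_0$ iterations per game. There is a sequence of $T$ two-player games with $\mathrm{poly}(1/\epsilon)$ actions, all of whose CE are $\delta$-close, on each of which the learner fails to find an $\epsilon$-CCE with probability more than $1/5$. This holds even if each game is revealed after it ends.*

Consider the task of reducing the error from $\delta$ to $\delta/300$ in two-player games with $\mathrm{poly}(1/\delta)$ actions. It takes $\mathrm{polylog}(1/\delta)$ iterations when the payoffs are similar, or when the equilibria are similar and the games are zero-sum. It takes $\widetilde\Omega(\delta^{-2/3})$ iterations when only the equilibria are similar. Large games are necessary for this separation, because $\mathrm{poly}(n,d,\log(1/\epsilon))$ queries always suffice (Papadimitriou and Roughgarden, 2008).

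## 4 Conclusions and Future Research

In zero-sum games, it is enough to remember past equilibria. In general-sum games this can fail completely, while remembering an approximate model of the payoffs gives near-optimal regret in every finite game.

Our bounds carry a factor $\log^{3/2}m$, so with uninformative models they are slightly weaker than the best single-game bounds. It would be interesting to remove this factor and to improve the $d^3$ dependence for swap regret. We also do not know whether Theorem 3.2 can be achieved by players who observe nothing but their own utility vectors. Efficient versions for extensive-form games are a further direction.

## References

- O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
- I. Anagnostides, G. Farina, C. Kroer, C.-W. Lee, H. Luo, T. Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. NeurIPS, 2022.
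- I. Anagnostides, I. Panageas, G. Farina, T. Sandholm. On the convergence of no-regret learning dynamics in time-varying games. NeurIPS, 2023.
- A. Beznosikov, D. Dvinskikh, D. Bylinkin, A. Semenov, A. Gasnikov. Bregman proximal method for efficient communications under similarity. arXiv:2311.06953, 2023.
- A. Blum, Y. Mansour. From external to internal regret. JMLR, 2007.
- O. Candogan, A. Ozdaglar, P. Parrilo. Dynamics in near-potential games. Games and Economic Behavior, 2013.
- A. Capitaine, E. Boursier, E. Moulines, M. Jordan, A. Durmus. Prediction-aware learning in multi-agent systems. arXiv:2501.19144, 2025.
- X. Chen, X. Deng, S.-H. Teng. Settling the complexity of computing two-player Nash equilibria. JACM, 2009.
- X. Chen, B. Peng. Hedging in games: Faster convergence of external and swap regrets. NeurIPS, 2020.
- C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. NeurIPS, 2021.
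- G. Farina, I. Anagnostides, H. Luo, C.-W. Lee, C. Kroer, T. Sandholm. Near-optimal no-regret learning dynamics for general convex games. NeurIPS, 2022.
- K. Harris, I. Anagnostides, G. Farina, M. Khodak, Z. S. Wu, T. Sandholm. Meta-learning in games. ICLR, 2023. arXiv:2209.14110.
- D. Kovalev, A. Beznosikov, E. Borodich, A. Gasnikov, G. Scutari. Optimal gradient sliding and its application to optimal distributed optimization under similarity. NeurIPS, 2022.
- L. Lovász, S. Vempala. The geometry of logconcave functions and sampling algorithms. Random Structures & Algorithms, 2007.
- A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. SIAM J. Optimization, 2004.
- C. Papadimitriou, T. Roughgarden. Computing correlated equilibria in multi-player games. JACM, 2008.
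- G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: Near-optimal uncoupled online learning via clairvoyant multiplicative weights update. NeurIPS, 2022.
- T. Roughgarden. Intrinsic robustness of the price of anarchy. JACM, 2015.
- M. Simchowitz, A. El Alaoui, B. Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. STOC, 2018.
- A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976, 2026.
- A. Soleymani, G. Piliouras, G. Farina. Faster rates for no-regret learning in general games via cautious optimism. STOC, 2025.
- V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS, 2015.
- T. Tsuchiya, H. Luo, S. Ito. Scale-invariant fast convergence in games. arXiv:2602.11857, 2026.
- W. Wu, C. Fang. Randomized matvec lower bounds for simplex-based matrix games. arXiv:2610.02095, 2026.
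- B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Expected variational inequalities. arXiv:2502.18605, 2025.

## A Proofs from Section 3.1: Games with Similar Payoffs

We construct the potential, then the rehearsal, then the base learner, and finally the meta-learner. We drop the player index when it is clear.

### A.1 A Potential with Stable Responses

In this subsection, $d$ is the number of actions of the player. Since $\kappa$ is nondecreasing in $d$, the conclusions also hold with the common upper bound.

For **external regret**, let $p=\max\{2,\log d\}$ and $q=1-1/p$, and set
$$\Lambda=\{\lambda\ge0:\|\lambda\|_1\le1\},\qquad \pi(\lambda)=\frac{\lambda}{\|\lambda\|_1},$$
$$r(x,u)=u-\langle x,u\rangle\mathbf 1,\qquad \psi(\lambda)=6p\log\frac{d^{1/p}}{\sum_a\lambda_a^q}.$$

For **swap regret**, let $\Lambda$ be the set of row-stochastic $d\times d$ matrices. For $\lambda$ with positive entries, let $\pi(\lambda)$ be its stationary distribution. Set
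$$r(x,u)[a,b]=x[a]\,(u[b]-u[a]),\qquad \psi(\lambda)=-3d\sum_{a,b}\log(d\lambda_{ab}).$$

In both cases, for $R$ in the linear span of the vectors $r(x,u)$, define
$$\operatorname{reg}(R)=\max_{\lambda\in\Lambda}\langle\lambda,R\rangle,\qquad \|R\|=\max_{\lambda\in\Lambda}|\langle\lambda,R\rangle|,\qquad \Psi(R)=\max_{\lambda\in\Lambda}\{\langle\lambda,R\rangle-\psi(\lambda)\}.$$
The function $\operatorname{reg}$ is sublinear. It is also nonnegative, as one sees by taking $\lambda=0$ or the identity matrix. The set $\Lambda$ has at most $e^\kappa$ vertices. The map $r$ is linear in $u$ and satisfies $\|r(x,u)\|\le\operatorname{osc}(u)$. Finally,
$$\mathrm{Reg}_k=\operatorname{reg}\Big(\sum_i\mathbb E_{x\sim\mu^{(i)}}\,r(x_k,u_k(x_{-k}))\Big).\tag2$$

**Lemma A.1.** *The maximizer $\lambda(R)$ in $\Psi(R)$ is unique, has positive entries, and is continuous in $R$. Let $\chi(R)=\pi(\lambda(R))$ and*
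$$D(R,R')=\Psi(R)-\langle\lambda(R'),R\rangle+\psi(\lambda(R')).$$
*Then:*

1. $\Psi(0)=0$ *and* $\Psi(R)\ge\operatorname{reg}(R)-\kappa\log(2+\|R\|)$;
2. $|\langle\lambda(R),r(x,u)\rangle|\le2\operatorname{osc}(u)\,H(x,\chi(R))$;
3. $D(R,R')\ge H^2(\chi(R),\chi(R'))$.

*Proof.* Near a zero coordinate, either $\psi$ or its slope is unbounded, so every maximizer has positive entries. Let $\mathcal B$ be the Bregman divergence of $\psi$. We show below that, for positive $\lambda\ne\lambda'$,
$$\mathcal B(\lambda',\lambda)>0\qquad\text{and}\qquad \mathcal B(\lambda',\lambda)\ge H^2(\pi(\lambda'),\pi(\lambda)).\tag3$$
By first-order optimality, the objective at $\lambda'$ falls short of its value at a maximizer $\lambda$ by at least $\mathcal B(\lambda',\lambda)$. This gives uniqueness and item 3. Continuity follows from uniqueness and compactness. In both cases $\min\psi=0$, so $\Psi(0)=0$. Below, let $s=1/(2+\|R\|)$.

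*External regret.* Write $y=\pi(\lambda)$, $y'=\pi(\lambda')$, $\rho_a=\lambda'_a/\lambda_a$ and $\nu_a=y_a^q/\sum_by_b^q$. Since $-\log z\ge1-z$,
$$\mathcal B=6p\big(-\log\mathbb E_\nu\rho^q+q(\mathbb E_\nu\rho-1)\big)\ge6p\,\mathbb E_\nu[1-q+q\rho-\rho^q]\ge6\,\mathbb E_\nu(\sqrt\rho-1)^2.$$
The last step is the AM–GM inequality $(2q-1)\rho+2(1-q)\sqrt\rho\ge\rho^q$. Next, $\nu_a\ge y_a/d^{1/p}\ge y_a/e$. Also, with $c^2=\|\lambda'\|_1/\|\lambda\|_1$,
$$\sum_ay_a(\sqrt{\rho_a}-1)^2=\|c\sqrt{y'}-\sqrt y\|_2^2\ge1-\langle\sqrt{y'},\sqrt y\rangle^2\ge\tfrac12H^2(y',y).$$
Since $6\ge2e$, this proves (3).

For item 1, if $\max_aR[a]\ge0$, use the best unit vector, where $\psi=6\log d\le\kappa\log2$. Otherwise use $\lambda=s\mathbf 1/d$, which gives $\Psi(R)\ge-1-6p\log(1/s)\ge-\kappa\log(1/s)$. Item 2 follows from (1) and the identity $\langle\lambda,r(x,u)\rangle=\|\lambda\|_1\langle\pi(\lambda)-x,u\rangle$.

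*Swap regret.* Let $w_{ab}=\log(\lambda'_{ab}/\lambda_{ab})$, so that $\mathcal B=3d\sum_{a,b}(e^{w_{ab}}-1-w_{ab})>0$. If $\mathcal B\ge2$, then (3) is immediate. Otherwise each summand is less than $1/3$. This forces $w_{ab}>-1$, and hence $e^{w_{ab}}-1-w_{ab}\ge w_{ab}^2/e$. Therefore $\theta=\sum_a\max_b|w_{ab}|$ satisfies $\theta^2\le d\sum_{a,b}w_{ab}^2\le\mathcal B$.

By the Markov chain tree theorem, $\pi(\lambda)[a]$ is proportional to the sum, over spanning trees directed toward $a$, of the product of the edge probabilities. A tree uses at most one edge out of each vertex. So each product changes by a factor within $e^{\pm\theta}$, and each stationary probability by a factor within $e^{\pm2\theta}$. The inequality $(\sqrt\alpha-\sqrt\beta)^2\le\frac{\alpha+\beta}8\log^2(\alpha/\beta)$ now gives $H^2\le\theta^2$, which proves (3).

For item 1, mix a matrix attaining $\operatorname{reg}(R)$ with weight $s$ on the uniform matrix. This gives $\Psi(R)\ge\operatorname{reg}(R)-2-3d^3\log(1/s)$, and $2\le d^3\log(1/s)$. For item 2, stationarity gives $\langle\lambda,r(x,u)\rangle=\langle x-\pi(\lambda),\lambda u-u\rangle$, and $\|\lambda u-u\|_\infty\le\operatorname{osc}(u)$. ∎

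We will repeatedly use the identity
$$\Psi(R')-\Psi(R)=\langle\lambda(R'),R'-R\rangle-D(R,R').\tag4$$

### A.2 The Rehearsal

Suppose each player $k$ has a state $R_k$, a rate $\eta_k>0$, and a continuous forecast $\hat u_k(x_{-k})$ with $\operatorname{osc}(\hat u_k)\le6$. Write $\hat r_k(x)=r(x_k,\hat u_k(x_{-k}))$. A lottery $\mu$ is *admissible* if, for every $k$,
$$\Psi\big(R_k+2\eta_k\mathbb E_\mu\hat r_k(x)\big)-\Psi(R_k)\le-\mathbb E_\mu H^2(x_k,\chi(R_k))+\frac1m.\tag5$$

**Lemma A.2.** *There is an admissible point mass. Moreover, define profiles $x^1,\dots,x^K$ by*
$$x_k^s=\chi\Big(R_k+\frac{2\eta_k}s\sum_{s'<s}\hat r_k(x^{s'})\Big).\tag6$$
*The uniform lottery on these profiles is admissible whenever $144\max_k\eta_k^2\,(1+\log K)/K\le1/m$.*

*Proof.* By Brouwer's theorem, some profile satisfies $x_k=\chi(R_k')$ for all $k$, where $R_k'=R_k+2\eta_k\hat r_k(x)$. By item 2 of Lemma A.1, the inner product in (4) vanishes. Item 3 then gives (5).

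For the second claim, fix a player. Let $R^s$ be the argument of $\chi$ in (6), let $U^s=R^s+\frac{2\eta}s\hat r(x^s)$, and let $U^0=R$. With $h=H(\chi(R^s),\chi(U^s))$, identity (4) and Lemma A.1 give
$$\Psi(U^s)-\Psi(R^s)\le\frac{24\eta}sh-h^2\le\frac{144\eta^2}{s^2}.$$
Since $sR^s=R+(s-1)U^{s-1}$, evaluating at $\lambda(R^s)$ gives
$$s\Psi(R^s)\le\Psi(R)-D(R,R^s)+(s-1)\Psi(U^{s-1}).$$
Combining these bounds, summing over $s$ and applying item 3 yields
$$K\Psi(U^K)\le K\Psi(R)-\sum_{s\le K}H^2(x_k^s,\chi(R))+144\eta^2(1+\log K).$$
Dividing by $K$ gives (5). ∎

### A.3 The Base Learner

Set $W=16\kappa nm/\xi$ and $P=2\kappa\log W$.

**Algorithm 1** (one game, player $k$, model $f$). Start with $\sigma=\xi$, $R=0$ and $S=0$. At iteration $i$, let $\eta=\sqrt P/\sigma$ and do the following.

1. *Forecast.* If $i=1$, set $\hat u=f$. Otherwise set $\hat u(x_{-k})=u^{(i-1)}+f(x_{-k})-f(x^{(i-1)}_{-k})$.
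2. *Rehearse.* Obtain an admissible lottery $\mu^{(i)}$ from Lemma A.2, and let $\bar r_i=\mathbb E_{\mu^{(i)}}\hat r(x)$.
3. *Play.* A profile $x^{(i)}\sim\mu^{(i)}$ is drawn and played. Observe $u^{(i)}=u_k(x_{-k}^{(i)})$. Set $e_i=u^{(i)}-\hat u(x^{(i)}_{-k})$, $z_i=\operatorname{osc}(e_i)$ and $Y_i=r(x_k^{(i)},e_i)$.
4. *Update.* Add $z_i^2$ to $S$. If $S\le\sigma^2$, add $\eta(\bar r_i+Y_i)$ to $R$. Otherwise *restart*: set $\sigma=2\sqrt S$, and then $R=0$ and $S=0$.

We have $\operatorname{osc}(\hat u)\le6$, $\|\bar r_i\|\le6$ and $\|Y_i\|\le z_i\le8$. The deterministic version uses the point mass of Lemma A.2. The efficient version uses (6), and since $\eta\le\sqrt P/\xi$, it needs $K=\widetilde O(m\kappa/\xi^2)$ steps. Each step requires one expected-payoff evaluation of the model and one evaluation of $\chi$, which is a convex program in at most $d^2$ variables.

Define the total forecast error of the player and the total movement of all players by
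$$Z=\Big(\sum_iz_i^2\Big)^{1/2},\qquad \Gamma=\Big(1+4\sum_{j=1}^n\sum_{i=2}^mH^2\big(x_j^{(i)},x_j^{(i-1)}\big)\Big)^{1/2}.$$

**Lemma A.3.** *For arbitrary models, $\mathbb E[\mathrm{Reg}_k]\le C\sqrt P\,(\xi+\mathbb EZ)$. Moreover, with probability at least $1-\xi/m$,*
$$\Gamma\le\Gamma_0:=64\sqrt{nP\log W}.$$

*Proof.* Let $\mathbb E_i$ denote expectation conditional on everything before the draw at iteration $i$. A player's restarts divide the iterations into *epochs*, each ending with a restart or with iteration $m$.

*One iteration.* Let $R$ be the state at iteration $i$. If there is no restart, put $Y_i'=Y_i$ and $z_i'=z_i$. If there is a restart, put $Y_i'=0$ and $z_i'=0$. In both cases let $R'=R+\eta(\bar r_i+Y_i')$; after a restart, this vector is used only in the analysis. Write
$$\lambda'=\lambda(R'),\qquad h_i=H^2(x_k^{(i)},\chi(R)),\qquad g_i=H^2(\chi(R),\chi(R')).$$
Evaluating the maximum at $\lambda'$ gives $\Psi(R+2\eta\bar r_i)\ge\Psi(R)-D(R,R')+2\eta\langle\lambda',\bar r_i\rangle$. Hence (5) implies
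$$\eta\langle\lambda',\bar r_i\rangle-\tfrac12D(R,R')\le-\tfrac12\mathbb E_ih_i+\tfrac1m.$$
By item 2 of Lemma A.1 and the triangle inequality,
$$\eta\langle\lambda',Y_i'\rangle\le2\eta z_i'(\sqrt{h_i}+\sqrt{g_i})\le\tfrac14(h_i+g_i)+8\eta^2z_i'^2.$$
Adding these bounds, and using (4) and $D(R,R')\ge g_i$, we obtain
$$\Psi(R')-\Psi(R)\le-\tfrac12\mathbb E_ih_i+\tfrac14h_i-\tfrac14g_i+8\eta^2z_i'^2+\tfrac1m.\tag7$$

*A good event.* Split $Y_i=Y_i^-+Y_i^+$, where $Y_i^-=Y_i\mathbf 1\{\eta z_i\le\frac12\}$. For a vertex $\lambda$ of $\Lambda$, let $w_i=\eta\langle\lambda,Y_i^-\rangle\in[-\frac12,\frac12]$. Since $h_i\in[0,2]$, we have $\mathbb E_ie^{h_i/4}\le e^{\mathbb E_ih_i/3}$. Since $e^{-w-w^2}\le1-w$ for $|w|\le\frac12$, we have $\mathbb E_ie^{-w_i-w_i^2}\le e^{-\mathbb E_iw_i}$.

Let $\mathcal E$ be the event that, for every player, every interval $I$ and every vertex,
$$\sum_{i\in I}\Big(\frac{h_i}4-\frac{\mathbb E_ih_i}3\Big)\le3\log W,\qquad \sum_{i\in I}(\mathbb E_iw_i-w_i-w_i^2)\le\kappa+3\log W.\tag8$$
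By Markov's inequality and a union bound, $\mathcal E$ fails with probability at most $2nm^2/W^3\le\xi/m$. In the deterministic version it always holds.

*One epoch.* Let $R^{\rm end}$ be the last vector $R'$ of an epoch. Then $2+\|R^{\rm end}\|\le2+14m\sqrt P/\xi\le W^2$, so $\Psi(R^{\rm end})\ge\operatorname{reg}(R^{\rm end})-P$. Within the epoch, $\eta^2\sum z_i'^2\le\eta^2\sigma^2=P$. Summing (7) over the epoch and using (8), we get on $\mathcal E$
$$\operatorname{reg}(R^{\rm end})+\frac18\sum_i(h_i+g_i)\le9P+1+\frac92\log W\le10P.\tag9$$

*Movement.* Since $\operatorname{reg}\ge0$, each epoch has $\sum_i(h_i+g_i)\le80P$. Within an epoch,
$$H^2(x_k^{(i)},x_k^{(i-1)})\le3(h_i+g_{i-1}+h_{i-1}).$$
Each boundary between epochs contributes at most $2$. The scale $\sigma$ starts at $\xi$, at least doubles at each restart, and never exceeds $16\sqrt m$. So there are at most $2\log W$ epochs. On $\mathcal E$, each player's total squared movement is therefore at most $1000P\log W$, and $\Gamma\le\Gamma_0$.

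*Regret.* The values of $\sqrt S$ at successive restarts at least double, and they are at most $Z$. Hence the errors $z_i$ at restarts sum to at most $2Z$, and the scales of the epochs sum to some $\bar\sigma\le\xi+4Z$.

By linearity of $r$ in $u$, the $i$-th term in (2) equals $\bar r_i+\mathbb E_iY_i$. Thus
$$\mathrm{Reg}_k\le\operatorname{reg}\Big(\sum_i(\bar r_i+Y_i)\Big)+\operatorname{reg}\Big(\sum_i(\mathbb E_iY_i^--Y_i^-)\Big)+\sum_i\big(\|Y_i^+\|+\mathbb E_i\|Y_i^+\|\big).$$
We bound the three terms.

- On $\mathcal E$, inequality (9) bounds the first term by $10\sqrt P\bar\sigma+2Z$.
- In each epoch $\sum w_i^2\le P+\frac14$. So on $\mathcal E$, inequality (8) bounds that epoch's share of the second term by $2P/\eta$. The second term is then at most $2\sqrt P\bar\sigma$.
- Since $\|Y_i^+\|\le\min\{z_i,2\eta z_i^2\}$, we always have $\sum_i\|Y_i^+\|\le2\sqrt P\bar\sigma+2Z$. The expectation of the third term is twice the expectation of this sum.

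Outside $\mathcal E$, the first two terms total at most $30m$, which adds at most $30\xi$ in expectation. ∎

For any model $f$, define its residuals along the play by $v^{(0)}=0$ and $v^{(i)}=u^{(i)}-f(x_{-k}^{(i)})$. Let
$$Z(f)=\Big(\sum_{i=1}^m\operatorname{osc}(v^{(i)}-v^{(i-1)})^2\Big)^{1/2}.$$
This function is convex in $f$, and the player can compute it. For the model actually used, it equals $Z$.

The first difference has oscillation at most $\operatorname{dist}(u_k,f)$. For $i\ge2$, the difference $v^{(i)}-v^{(i-1)}$ is the integral of $u_k-f$ against a difference of two product distributions. Its oscillation is at most $\operatorname{dist}(u_k,f)$ times their $\ell_1$ distance. By (1),
$$Z(f)\le\operatorname{dist}(u_k,f)\,\Gamma.\tag{10}$$

**Theorem A.4** (Detailed Version of Theorem 3.1). *If all players follow either version of Algorithm 1, with arbitrary models $f_1,\dots,f_n$, then for every $k$,*
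$$\mathbb E[\mathrm{Reg}_k]\le C\sqrt n\,\kappa\log^{3/2}\!\Big(\frac{16\kappa nm}{\xi}\Big)\big(\operatorname{dist}(u_k,f_k)+\xi\big).$$

*Proof.* We always have $Z\le8\sqrt m$. So (10) and Lemma A.3 give $\mathbb EZ\le\operatorname{dist}(u_k,f_k)\Gamma_0+8\xi$. Substitute this into the regret bound of Lemma A.3, and note that $\sqrt P\,\Gamma_0=128\sqrt n\,\kappa\log^{3/2}W$. ∎

### A.4 Meta-Learning the Model

After game $t$, player $k$ assigns each $f\in\mathcal F_k$ the loss
$$\ell_t(f)=\frac{Z_t(f^{(t)})}{4\Gamma_t}.$$
By (10), $0\le\ell_t(f)\le\frac14\operatorname{dist}(u_k^{(t)},f^{(t)})\le1$. Let $\omega_1$ be uniform on $\mathcal F_k$, and let $\omega_t\propto\omega_1\exp(-\sum_{s<t}\ell_s)$. In game $t$, the player runs Algorithm 1 with $\xi=1/T$ and the model $\bar f_t=\mathbb E_{f\sim\omega_t}f^{(t)}$.

**Theorem A.5** (Detailed Version of Theorem 3.2). *Let $c_k=\log|\mathcal F_k|$ if $\mathcal F_k$ is finite, and $c_k=D\log T$ if it is a compact convex set of dimension $D$. For every sequence of games,*
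$$\frac1T\sum_{t=1}^T\mathbb E\big[\mathrm{Reg}_k^{(t)}\big]\le C\sqrt n\,\kappa\log^{3/2}(16\kappa nmT)\Big(V_k+\frac{1+c_k}T\Big).$$

*Proof.* Since $e^{-\ell}\le1-\ell/2$ on $[0,1]$, telescoping the normalizing constants gives
$$\frac12\sum_t\mathbb E_{\omega_t}\ell_t\le-\log\mathbb E_{\omega_1}e^{-\sum_t\ell_t}\le\frac{TV_k}4+1+c_k.$$
To see the last inequality, let $f^\star$ attain $V_k$. In the finite case, keep only the term of $f^\star$. In the convex case, keep the set $(1-\frac1T)f^\star+\frac1T\mathcal F_k$. It has measure $T^{-D}$, and by convexity its members have total loss at most $\sum_t\ell_t(f^\star)+1$.

Convexity also gives $Z_t(\bar f_t)\le4\Gamma_t\,\mathbb E_{\omega_t}\ell_t$. Applying Lemma A.3 conditionally on the earlier games,
$$\sum_t\mathbb E\,Z_t(\bar f_t)\le8\Gamma_0\Big(\frac{TV_k}4+1+c_k\Big)+8.$$
The regret bound of that lemma completes the proof. ∎

For a finite class, the cost of the meta-learner is polynomial in $|\mathcal F_k|$. For a convex class, $\omega_t$ is log-concave. If the class is an explicit box of parameters, its mean can be approximated by sampling in polynomial time (Lovász and Vempala, 2007). By the argument for (10), an error of $1/T$ in $\operatorname{dist}$ changes each loss by at most $1/T$, so the bound is unaffected.

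*Proof of Proposition 3.3.* Player 1 has two actions, and its payoff does not depend on the other players. In game $t$, a fresh uniformly random action pays $b_t$ and the other pays $0$. Let $b_t=1$ for $t\le K$ and $b_t=v$ afterwards. Let $\mathcal F_1$ consist of the $2^K$ possible patterns for the first $K$ games, each followed by the zero model. Then $V_1\le v$.

The regret in game $t$ is $b_t$ times the total weight placed on the worse action. The expected weight in the first iteration is already $1/2$. ∎

*Proof of Proposition 3.4.* Run the algorithm with horizon $m/2$ on the odd iterations. In each even iteration, draw a fresh profile $x$ from the preceding lottery. Player $k$ plays
$$(1-\beta)x_k+\beta\operatorname{softmax}(u),\qquad \beta=\frac1{nmT},$$
where $u$ is the utility vector it has just observed.

This reveals $u$ up to an additive constant, and the algorithm depends on $u$ only up to such a constant. By induction, every player can compute all states and models, and hence the next lottery. In the deterministic version, the players select the fixed point by a common rule.

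The gain from any deviation in an even iteration differs by at most $4n\beta$ from its gain in the preceding iteration. The regret is thus at most twice that of the odd iterations, plus $2/T$. ∎

## B Proofs from Section 3.2: Games with Similar Equilibria

We first show that noise can hide the end of a chain of actions from $m$ queries. We then place the threat at the end of such a chain.

### B.1 Hiding an Action

Let $M=m+2$ and $N\ge2M$. Let $(i_1,\dots,i_M)$ and $(j_1,\dots,j_M)$ be independent, uniformly random sequences of distinct *labels* in $[N]=\{1,\dots,N\}$.

**Lemma B.1.** *Let $A$ and $B$ be random matrices with $N$ columns. Given the labels, suppose all columns are independent Gaussian vectors with a fixed covariance $\Sigma\succ0$. Column $j_s$ of $A$ has mean $\alpha_s$, column $i_s$ of $B$ has mean $\beta_s$, and all other columns have mean zero. Suppose $\alpha_s$ and $\beta_s$ depend only on labels of index at most $s+1$, and have $\Sigma^{-1}$-norm at most $L$.*

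*An algorithm is given $(i_1,j_1)$ and makes $m$ adaptive queries, each returning a pair $(Ay,Bx)$. It then outputs $w\in\mathbb R^N_{\ge0}$ with $\|w\|_1\le1$. Then*
$$\Pr\big[w[j_M]>\epsilon\big]\le\frac2{\epsilon N}+L\sqrt{\frac{M^3}N}.$$

*Proof.* Fix the algorithm's random seed. By Gram–Schmidt, we may assume that the vectors $y_1,\dots,y_m$ are orthonormal, and likewise $x_1,\dots,x_m$. A redundant query is replaced by a new orthogonal direction. By rotation invariance, given the labels and the past, $Ay_t$ equals $\sum_sy_t[j_s]\alpha_s$ plus fresh $\mathcal N(0,\Sigma)$ noise. The same holds for $Bx_t$, independently.

Consider a truncated experiment in which the means at query $t$ include only the terms with $s\le t$. There, query $t$ depends only on the noise and on labels of index at most $t$. Given these, each later label is uniform on at least $N/2$ values. Hence $\mathbb E\,y_t[j_s]^2$ and $\mathbb E\,x_t[i_s]^2$ are at most $2/N$ for $s>t$. The output depends only on the noise and on labels of index at most $M-1$. So $\mathbb E\,w[j_M]\le2/N$, and Markov's inequality gives the first term.

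Compare the joint laws of labels and responses in the truncated and the true experiments. By the chain rule, with expectations taken in the truncated experiment, their relative entropy is
$$\frac12\sum_t\mathbb E\Big[\Big\|\sum_{s>t}y_t[j_s]\alpha_s\Big\|_{\Sigma^{-1}}^2+\Big\|\sum_{s>t}x_t[i_s]\beta_s\Big\|_{\Sigma^{-1}}^2\Big]\le\frac{2L^2M^3}N.$$
Pinsker's inequality gives the second term. ∎

### B.2 The Reductions

**Theorem B.2** (Detailed Version of Theorem 3.5). *Let $0<\delta\le1$, $0<\epsilon\le\delta/300$ and $m\ge1$. There is a power of two $N=\mathrm{poly}(m/\epsilon)$ for which the following hold.*

*(a) Suppose an $m$-query algorithm finds, with probability at least $4/5$, an $\epsilon$-CCE of every game that has $n+1+\log_2N$ players, at most $d$ actions per player, and a $\delta$-close CE. Then an $m$-query algorithm finds, with probability at least $2/3$, a $2\epsilon$-CCE of every $n$-player game with at most $d$ actions per player. The same holds with CE as the output of both algorithms.*

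*(b) Suppose an $m$-query algorithm finds, with probability at least $4/5$, an $\epsilon$-CCE of every two-player game that has $Nd^2+1$ actions per player and only $\delta$-close CE. Then a $2m$-query algorithm finds, with probability at least $2/3$, strategies with duality gap at most $120\epsilon$ in every $d\times d$ zero-sum game.*

*Proof.* Set
$$\gamma=\frac\delta{20},\qquad\tau=\frac\epsilon{M+1},\qquad\varsigma=\frac\tau{20\sqrt{\log N}},\qquad L=\frac{\sqrt M}\varsigma.$$
Then $\epsilon\le\gamma/15$. Choose $N=\mathrm{poly}(m/\epsilon)$ so that the bound in Lemma B.1 is at most $1/20$.

Each construction uses at most $2N^2$ centered Gaussian noise entries, of variance at most $2\varsigma^2$. With probability at least $19/20$, they are all at most $\tau/4$ in absolute value.

The reduction samples the labels and the noise, builds a game, and runs the given algorithm on it. We stop that algorithm after $m$ queries even if the sampled game violates the promise. We will check that the promise holds when the noise is small, and that Lemma B.1 applies. It follows that, with probability at least $1-\frac15-\frac1{20}-\frac1{20}>\frac23$, three things hold together: the noise is small, the output $\mu$ is an $\epsilon$-equilibrium, and $\mu$ gives the label $j_M$ probability at most $\epsilon$. We recover a solution on this event.

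**(a)** Add to the given game a *switch* player with actions off and on. Also add $\log_2N$ players with two actions and zero payoffs, whose joint action is read as a label $j\in[N]$.

The original players receive their original payoffs when the switch is on, and zero when it is off. The switch receives zero for off and $\gamma+A[j]$ for on, where
$$A[j]=-\tfrac12\mathbf 1\{j=j_M\}+\mathcal N(0,\varsigma^2),$$
with independent noise. In the default profile, the switch is off and everyone else plays their first action.

A query to this game is answered by one query to the original game and one product $Ay$. Lemma B.1 applies to the one-row matrix $A$, with $B$ unused.

Consider the distribution that plays the default, except that the label is changed to $j_M$ with probability $4\gamma$. Switching on earns at most $\gamma-2\gamma+\epsilon<0$, and nobody else can change their own payoff. So this is a $\delta$-close CE.

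Under $\mu$, always switching on gains at least $\gamma\mu(\mathrm{off})-\frac\epsilon2-\epsilon$. This gain is at most $\epsilon$, so $\mu(\mathrm{on})\ge1/2$. An original player's gain from any deviation is $\mu(\mathrm{on})$ times its gain in the original game under $\mu(\cdot\mid\mathrm{on})$. That conditional distribution is the required $2\epsilon$-equilibrium.

**(b)** *The game.* Let $G\in[-1,1]^{d\times d}$ be the given payoff matrix. For pairs $h=(a,b)$ and $h'=(a',b')$ in $[d]^2$, define
$$Q(h,h')=\tfrac12\big(G[a,b']-G[a',b]\big).$$
The game $Q$ is skew-symmetric, so it has value zero. Let $z^\star$ be an optimal mixed strategy in $Q$. For any distribution $y$ on pairs, $2\max_hQ(h,y)$ is the duality gap in $G$ of the two marginals of $y$.

Each player has a default action $0$, which pays that player zero. The other actions are *active*. They have the form $(i,h)$ for player 1 and $(j,h')$ for player 2, with $i,j\in[N]$. Against an inactive opponent, an active action pays $\gamma$ to player 1 and $-\epsilon$ to player 2. When both players are active, the payoffs are
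$$u_1=\gamma-\tfrac12\mathbf 1\{j=j_M\}+\tfrac14Q(h,h')+\zeta_1[i,j],$$
$$u_2=\tfrac12-\epsilon-\tfrac14Q(h,h')+\zeta_2[j,i].$$

To define $\zeta_1$ and $\zeta_2$, give player 1's label $i_s$ and player 2's label $j_s$ *level* $s$, and give all other labels level $0$. If a player's label has level $s$ and the opponent's has level $s'$, the player's $\zeta$ entry is
$$\tau s\,\mathbf 1\{s\le s'+1\}+\text{noise}.$$
The noise columns of both matrices are independent, with covariance $\Sigma=\varsigma^2(I+\mathbf 1\mathbf 1^\top)$. When the noise is small, $|\zeta_1|,|\zeta_2|\le\epsilon$ and all payoffs lie in $[-1,1]$.

*Simulation.* Let
$$A[i,j]=\zeta_1[i,j]-\tau\mathbf 1\{i=i_1\}-\tfrac12\mathbf 1\{j=j_M\},\qquad B[j,i]=\zeta_2[j,i]-\tau\mathbf 1\{j=j_1\}.$$
Columns of level $0$ have mean zero. The mean of a column of level $s$ depends only on labels of index at most $s+1$. Since $\Sigma^{-1}\preceq I/\varsigma^2$ and $\mathbf 1^\top\Sigma^{-1}\mathbf 1\le1/\varsigma^2$, these means have $\Sigma^{-1}$-norm at most $(\epsilon\sqrt M+\frac12)/\varsigma\le L$. Given $(i_1,j_1)$, a query to the new game is answered by one pair $(Ay,Bx)$ and two queries to $G$. So Lemma B.1 applies.

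For a distribution over profiles, let $p_{11},p_{10},p_{01},p_{00}$ be the probabilities that both players, only player 1, only player 2, or neither is active. Let
$$\theta=\tfrac14\mathbb E\big[Q(h,h')\mathbf 1\{\text{both active}\}\big].$$

*Every CE is $\delta$-close.* Fix a CE. We claim that, whenever both players are active, both levels are almost surely at least $s$, for every $s\le M$. This is trivial for $s=0$. Suppose it holds for some $s<M$. Consider the deviation that replaces a player's label of level $s$ by its label of level $s+1$ and changes nothing else. It has no effect against an inactive opponent, and it gains at least $\tau/2$ against an active one. So level $s$ has probability zero when both are active. The claim follows by induction, and in particular $j=j_M$ whenever both are active.

Either player can keep its label and redraw its pair from $z^\star$. For player 1 this gives $\theta\ge0$, and for player 2 it gives $\theta\le0$. So $\theta=0$. Now consider three more deviations.

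- Player 1 can always play $0$. Hence $\gamma p_{10}+(\gamma-\frac12+\epsilon)p_{11}\ge0$, and so $p_{11}\le4\gamma p_{10}$.
- Player 2 can replace $0$ by $(j_1,z^\star)$. Hence $(\frac12-\epsilon)p_{10}\le\epsilon$, and so $p_{10}\le4\epsilon$.
- Player 2 can always play $0$. Hence $\epsilon(p_{01}+p_{11})\le p_{11}\le16\gamma\epsilon$.

Therefore $1-p_{00}\le4\epsilon+16\gamma\le\delta$.

*Recovering a solution.* Now let the probabilities and $\theta$ refer to the output $\mu$. Let $y$ be the unnormalized law of $h'$ on the event that player 2 is active. Since $\mu(j=j_M)\le\epsilon$, player 1's constant deviations $(i_1,h)$ give
$$\gamma(p_{00}+p_{01})+\tfrac14\max_hQ(h,y)-\theta\le\tfrac72\epsilon.$$
Player 2's deviation to $(j_1,z^\star)$, a mixture of constant deviations, gives
$$\tfrac12p_{10}+\theta\le4\epsilon.$$
Adding these, and using $\gamma\le\frac12$,
$$\gamma(1-p_{11})+\tfrac14\max_hQ(h,y)\le\tfrac{15}2\epsilon\le\tfrac\gamma2.$$
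Both terms on the left are nonnegative, because $Q$ has value zero. Thus $\|y\|_1\ge p_{11}\ge\frac12$, and $\max_hQ(h,y/\|y\|_1)\le60\epsilon$. The marginals of $y/\|y\|_1$ have duality gap at most $120\epsilon$ in $G$. ∎

*Proof of Corollary 3.6.* Choose $d$ as in the result of Wu and Fang at accuracy $120\epsilon$, and let $m_0$ be the largest integer such that $2m_0$ is below their bound. By Theorem B.2(b), every $m_0$-query algorithm fails with probability more than $1/5$ on some game in the promised class.

Build the sequence one game at a time. Once the first $t-1$ games are fixed, the meta-learner's behavior in game $t$ is a randomized $m_0$-query algorithm. This remains true if the earlier games were revealed in full. Choose game $t$ to be one on which this algorithm fails with probability more than $1/5$. ∎
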